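\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{A short proof of improved decay for conical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Harris's lower bound for the decay of conical averages of Fourier transforms of measures is deduced from two standard theorems: decoupling for the cone and the multilinear Kakeya inequality. An elementary splitting of the measure replaces the weighted broad restriction estimate. For cones of dimension $d \geq 4$ the same argument gives a stronger bound.
\end{abstract}

\maketitle

\section{Introduction}

The average decay of the Fourier transform of a fractal measure over the light cone governs the $L^2$ estimates for waves against that measure \cite{cho}, and hence bounds the size of divergence sets for the wave equation \cite{dhl}. The purpose of this note is to give a short proof of the decay estimate in \cite{harris}.

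Let $\sigma_\Gamma$ be surface measure on $\Gamma^d = \{(\xi,|\xi|) \in \mathbb{R}^{d+1} : 1 \leq |\xi| \leq 2\}$. For a Borel measure $\mu$ on the unit ball of $\mathbb{R}^{d+1}$, with total mass $\|\mu\|$, write
\[ \widehat{\mu}(\xi) = \int e^{-2\pi i \langle x, \xi\rangle} \, d\mu(x), \qquad c_\alpha(\mu) = \sup_{x \in \mathbb{R}^{d+1},\, r>0} r^{-\alpha}\mu(B(x,r)). \]
The decay rate $\beta(\alpha,\Gamma^d)$ is the supremum of the exponents $\beta \geq 0$ for which
\[ \int |\widehat{\mu}(R\xi)|^2 \, d\sigma_\Gamma(\xi) \lesssim \|\mu\| c_\alpha(\mu) R^{-\beta} \]
holds with a constant independent of $R>0$ and $\mu$.

This rate is known for every $\alpha$ when $d=2$, by Erdo\u{g}an \cite{erdogan}, and when $d=3$, by Cho, Ham and Lee \cite{cho}. For $d \geq 3$, Harris \cite{harris} proved that
\begin{equation} \label{harrisbound} \beta(\alpha,\Gamma^d) \geq \alpha-1+\frac{d-\alpha}{d-1} \quad \text{for} \quad \frac{d+1}{2}<\alpha<d. \end{equation}
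His proof runs the polynomial partitioning argument of Ou and Wang \cite{ou} with a weight, and inserts the resulting broad estimate into the induction of Du and Zhang \cite{zhang}. It ends with a bootstrap, because the broad estimate involves $\beta(\alpha,\Gamma^d)$ itself. Du, Harris and Li \cite{dhl} recently improved \eqref{harrisbound} for $d \geq 4$ and $\alpha \neq d-1$, by refining the polynomial partitioning argument.

It will be shown here that for $d \geq 3$,
\begin{equation} \label{newbound} \beta(\alpha,\Gamma^d) \geq \alpha-1+\min\left\{ \frac{d+1-\alpha}{d+1}, \frac{2(d-\alpha)}{d+1} \right\} \quad \text{for} \quad 0<\alpha \leq d. \end{equation}
This contains \eqref{harrisbound}, and is strictly stronger when $d \geq 4$. The proof also gives the exact value $\beta(\alpha,\Gamma^4) = \frac{\alpha+2}{2}$ for $\frac{10}{3} \leq \alpha < 4$, which was obtained in \cite{dhl} for $\frac{19}{5} \leq \alpha <4$.

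As in \cite{zhang,harris}, the proof alternates decoupling with rescaling. The cost of rescaling is set by the mass of planks of dimensions $r \times Lr \times \dotsb \times Lr \times L^2r$, for which the trivial bound is $L^{\alpha+1}r^\alpha$. The new point, Lemma~\ref{splitting}, concerns only the measure: heavy planks can be removed so that those removed at any one point have directions close to a few subspaces of low dimension. These directions decouple with a better exponent, and the remaining directions are cheaper to rescale. There is then no broad case to estimate, so the argument needs no restriction theorem, broad norms, polynomial partitioning, wave packet decomposition or bootstrap.

Several ingredients are borrowed. The division into transverse and narrow configurations is due to Bourgain and Guth \cite{bg}, and heavy tubes were removed from a measure in \cite{giow}. Multilinear Kakeya is combined with decoupling in the multilinear refined Strichartz estimates of \cite{dglz,dhl}. The use of a power of the weight, which avoids the pigeonholing in \cite{zhang}, is in the spirit of \cite{ciw,clpy}.

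\subsection{Notation}

Throughout, $d \geq 3$ and $n=d+1$. The numbers $0<\alpha \leq d$, $\epsilon>0$ and an integer $J \geq 1$ are fixed, and implicit constants may depend on them and on $d$. The parameter $K$ is a power of $2$, large in terms of all of these. The exponent in $K^{O(1)}$ depends only on $d$. For $2 \leq m \leq n$ let $p_m = \frac{2m}{m-2}$, with $p_2=\infty$, so that $\frac{2}{m}+\frac{2}{p_m}=1$.

The cone will be parametrised by the rays through $\gamma(\omega) = (1,\omega,|\omega|^2)$, $\omega \in \mathbb{R}^{d-1}$. The invertible linear map
\begin{equation} \label{round} (\eta,\xi,\zeta) \mapsto (2\xi, \eta-\zeta,\eta+\zeta), \qquad (\eta,\xi,\zeta) \in \mathbb{R} \times \mathbb{R}^{d-1} \times \mathbb{R}, \end{equation}
sends $\gamma(\omega)$ to $(1+|\omega|^2)(s(\omega),1)$, where $s: \mathbb{R}^{d-1} \to S^{d-1}$ is inverse stereographic projection. The letter $\theta$ denotes a half-open dyadic cube in $[0,1)^{d-1}$, and $\omega_\theta \in \theta$ is its lowest corner. The $K^{d-1}$ such cubes of side $K^{-1}$ are called \emph{caps} and are denoted by $\tau$. For $R \geq 1$ let
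\[ \Gamma_R(\theta) = \{ \eta\gamma(\omega)+\zeta e_n : 1 \leq \eta \leq 2, \ \omega \in \theta, \ |\zeta| \leq R^{-1} \}, \qquad \Gamma_R = \Gamma_R\big([0,1)^{d-1}\big). \]

\section{Decoupling near a subspace}

The first input is the theorem of Bourgain and Demeter, in the usual form that allows the sectors to be enlarged by a constant and to overlap boundedly.

\begin{theorem}[{\cite[Theorem 1.2]{demeter}}] \label{decoupling} Let $m \geq 3$, $C \geq 1$ and $0<\delta \leq (2C)^{-1}$. Let $u_i \in S^{m-2}$ be points with at most $C$ of them in any ball of radius $\delta$, and let $G_i$ have Fourier support in
\[ \left\{ (\xi,t) \in \mathbb{R}^{m-1} \times \mathbb{R} : C^{-1} \leq |\xi| \leq C, \ \big| \xi/|\xi| - u_i \big| \leq C\delta, \ \big|t-|\xi|\big| \leq C\delta^2 \right\}. \]
Then $\|\sum_i G_i\|_{p_m}^2 \lesssim_{C,m,\epsilon} \delta^{-\epsilon} \sum_i \|G_i\|_{p_m}^2$.
\end{theorem}

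Call a family of caps \emph{$m$-narrow} if there is an $m$-dimensional subspace $V \subseteq \mathbb{R}^n$ such that each cap $\tau$ in the family contains a point $\omega$ with $\dist(\gamma(\omega),V) \leq K^{-2}$. Every family is $n$-narrow. The next lemma is \cite[Theorem 2.3]{harris} when $m=d-1$; see \cite{glmx} for general $m$. It is proved here by a single change of variables.

\begin{lemma} \label{narrow} Let $2 \leq m \leq n$ and let $\tau$ range over an $m$-narrow family. If each $G_\tau$ is a Schwartz function with Fourier support in the $K^{-2}$-neighbourhood of $\Gamma_{K^2}(\tau)$, then
\[ \Big\| \sum_\tau G_\tau \Big\|_{p_m}^2 \lesssim K^{\epsilon} \sum_\tau \|G_\tau\|_{p_m}^2. \]
\end{lemma}

\begin{proof} Change coordinates by \eqref{round}. Each cap then has a direction $s_\tau \in s(\tau)$ with $\dist((s_\tau,1),V) \lesssim K^{-2}$, and any ball of radius $K^{-1}$ contains $O(1)$ of the $s_\tau$. Since $1-\langle s,s'\rangle = \frac12|s-s'|^2$ for unit vectors, every $(\xi,t)$ in the support of $\widehat{G_\tau}$ satisfies
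\begin{equation} \label{sector} t \sim 1, \qquad |\xi-ts| \lesssim K^{-1}, \qquad |t-\langle \xi,s\rangle| \lesssim K^{-2} \end{equation}
for any unit vector $s$ within $O(K^{-1})$ of $s_\tau$.

Write the affine plane $\{s \in \mathbb{R}^d: (s,1) \in V\}$ as $z+W$, where $W$ is a subspace of dimension $m-1$ and $z \perp W$. Let $\pi$ be the orthogonal projection onto $W$. Then
\[ s_\tau = z+\pi s_\tau+O(K^{-2}), \qquad \text{so} \qquad |\pi s_\tau|^2 = 1-|z|^2+O(K^{-2}). \]
Let $C_0$ be a large constant. If $1-|z|^2 \leq C_0K^{-2}$, then every $s_\tau$ is within $O(K^{-1})$ of $z$, so there are $O(1)$ caps and the lemma is trivial. Otherwise put
\[ \rho = \sqrt{1-|z|^2}, \qquad \delta = (K\rho)^{-1} \in \big[K^{-1}, C_0^{-1/2}\big], \qquad u_\tau = \pi s_\tau/|\pi s_\tau|. \]
As $\big| |\pi s_\tau| - \rho \big| \lesssim K^{-2}/\rho \leq K^{-1}$, the unit vector $s=z+\rho u_\tau$ is within $O(K^{-1})$ of $s_\tau$. In particular any ball of radius $\delta$ contains $O(1)$ of the $u_\tau$. If $m=2$ this again leaves $O(1)$ caps, so let $m \geq 3$.

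Define a linear surjection $\Phi: \mathbb{R}^n \to W \times \mathbb{R}$ by
\[ \Phi(\xi,t) = (\xi',t') = \big( \rho^{-1}\pi\xi, \ \rho^{-2}(t-\langle \xi,z\rangle) \big). \]
By \eqref{sector}, on the support of $\widehat{G_\tau}$,
\[ \xi'-tu_\tau = \rho^{-1}\pi(\xi-ts) = O(\delta), \qquad t'-\langle \xi',u_\tau\rangle = \rho^{-2}(t-\langle \xi,s\rangle) = O(\delta^2). \]
For $C_0$ large these give $|\xi'| \sim 1$, $\xi'/|\xi'| = u_\tau+O(\delta)$ and $t' = |\xi'|+O(\delta^2)$. Thus for each $x$, Theorem~\ref{decoupling} applies to the functions $y \mapsto G_\tau(x+\Phi^*y)$ on $W \times \mathbb{R}$. Taking the $L^{p_m/2}$ norm of the resulting inequality over $x \in \ker \Phi$, and using Minkowski's inequality, proves the lemma.
\end{proof}

\section{Fractal inequality via multilinear Kakeya}

The second input is the multilinear Kakeya inequality, quoted in the endpoint form due to Guth \cite{guth} and Bourgain and Guth \cite{bg}. It will be used only on cubes of side $K^{O(J/\alpha)}$ and with a loss of $K^{O(1)}$, so the original version of Bennett, Carbery and Tao \cite{bct} would serve equally well.

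\begin{theorem}[{\cite[Theorem 1]{cv}}] \label{kakeya} Let $2 \leq k \leq n$. Let $\mathbb{T}$ be a finite family of $1$-neighbourhoods of lines in $\mathbb{R}^n$, with repetitions allowed, and let $e(T)$ be the unit direction of $T$. Then
\[ \int \Big( \sum_{T_1,\dotsc,T_k \in \mathbb{T}} |e(T_1) \wedge \dotsb \wedge e(T_k)| \, \chi_{T_1} \dotsm \chi_{T_k} \Big)^{\frac{1}{k-1}} \lesssim (\#\mathbb{T})^{\frac{k}{k-1}}. \]
\end{theorem}

For $\theta$ of side $L^{-1}$ and $x=(x_1,x',x_n) \in \mathbb{R} \times \mathbb{R}^{d-1} \times \mathbb{R}$, define the Lorentz rescaling
\[ A_\theta x = \big( \langle x,\gamma(\omega_\theta)\rangle, \ L^{-1}(x'+2x_n\omega_\theta), \ L^{-2}x_n \big). \]
Then $\|A_\theta\| \lesssim 1$, $\det A_\theta = L^{-n}$, and
\begin{equation} \label{adjoint} A_\theta^*\gamma(\omega) = \gamma(\omega_\theta+L^{-1}\omega), \qquad A_\theta^* e_n = L^{-2}e_n. \end{equation}
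A \emph{plank over $\theta$} is a set $P=A_\theta^{-1}Q$, where $Q$ is a translate of $[0,r)^n$ and $r \geq K^2$ is a power of $2$. Its \emph{shape} is $(L,r)$. It lies in a slab of thickness $r$ with normal $\gamma_P := \gamma(\omega_\theta)$. It also lies in a tube of radius $O(Lr)$ and length $O(L^2r)$ with direction $(|\omega_\theta|^2,-2\omega_\theta,1)$, and this direction is the image of $\gamma_P$ under a fixed invertible linear map.

For $2 \leq m \leq n$ set
\begin{equation} \label{exponents} a_m = \alpha+\min\left\{1, \frac{n}{m}-1\right\}, \qquad b_m = \frac{n-a_m}{m}, \qquad b = \min_{2 \leq m \leq n} b_m \in [0,1]. \end{equation}
For $P$ of shape $(L,r)$ write $\kappa_m(P) = L^{a_m}r^\alpha$. Let $\Lambda = K^2\mathbb{Z}^n$, and let $\mathcal{M}_m$ be the class of measures $\mu$ on $\Lambda$ such that
\[ \|\mu\| \leq K^{2nJ}, \qquad \mu(P) \leq \kappa_m(P) \quad \text{for every plank $P$}. \]
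Planks with $L=1$ are cubes, so every $\mu \in \mathcal{M}_m$ satisfies
\begin{equation} \label{frostman} \mu(x) \leq K^{2\alpha} \quad (x \in \Lambda), \qquad \mu(B(y,r)) \lesssim r^\alpha \quad (y \in \mathbb{R}^n, \ r \geq K^2). \end{equation}

The following lemma upgrades $\kappa_m$ to $\kappa_{m+1}$, except in narrow directions.

\begin{lemma} \label{splitting} Let $2 \leq m<n$ and $\mu \in \mathcal{M}_m$. There are sets $Y_\tau \subseteq \Lambda$, one for each cap, such that
\begin{enumerate}
\item[(i)] $\mu(Y_\tau \cap P) \leq K^{O(1)}\kappa_{m+1}(P)$ for every plank $P$ over a subcube of $\tau$;
\item[(ii)] for each $x \in \Lambda$, the set $\{\tau : x \notin Y_\tau\}$ is a union of $O(\log^2K)$ families which are $m$-narrow.
\end{enumerate}
\end{lemma}

\begin{proof} Put $k=m+1$ and $a=a_k$. If $k \leq n/2$ then $a_k=a_m$, and $Y_\tau=\Lambda$ will do. So assume that $k>n/2$, in which case
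\begin{equation} \label{identity} ka = k\alpha+n-k. \end{equation}

It suffices to obtain (i), together with (ii) outside a set $X$ with $\mu(X) \leq \frac12\|\mu\|$. Indeed, the construction can then be repeated for $\mu|_X$, keeping the old sets off $X$ and using the new ones on $X$. After $O(\log K)$ rounds the points still excluded have total mass at most $1$, and can be added to every $Y_\tau$. This costs a factor $O(\log K)$ in (i).

Let $H$ be a large power of $K$, to be chosen. For each $\tau$, begin with $Y_\tau=\Lambda$. As long as some plank $P$ over a subcube of $\tau$ has $\mu(Y_\tau \cap P) > H\kappa_k(P)$, \emph{select} $P$ and delete its points from $Y_\tau$. Since $\|\mu\| \leq K^{2nJ}$, this process stops, and the selected planks have only $O(\log^2K)$ shapes. The final sets satisfy (i).

Call a $k$-tuple of selected planks \emph{transverse} if they have the same shape and $|\gamma_{P_1} \wedge \dotsb \wedge \gamma_{P_k}| \geq K^{-2n}$. Let $X$ be the set of points of $\Lambda$ common to all the planks of some transverse tuple. Suppose that $x \notin X$, and consider the selected planks $P \ni x$ of one shape. Their vectors $\gamma_P$ lie within $K^{-2}$ of an $m$-dimensional subspace. Otherwise $k$ of them could be chosen in turn, each farther than $K^{-2}$ from the span of its predecessors, and these would be transverse. If $x \notin Y_\tau$ then $x$ lies in a plank selected for $\tau$, so (ii) holds at $x$.

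It remains to bound $\mu(X)$. Fix a shape $(L,r)$, and let $X'$ be the part of $X$ coming from this shape. Tile $\mathbb{R}^n$ by cubes $Q$ of side $L^2r$. Fix one of them, and let $M$ be the number of selected planks of shape $(L,r)$ which meet it. These planks lie in a bounded dilate $CQ$, and for each $\tau$ the sets deleted at different steps are disjoint. Therefore
\begin{equation} \label{count} MHL^ar^\alpha \leq K^{d-1}\mu(CQ), \qquad \text{and so} \qquad M \leq K^{O(1)}L^{2\alpha-a} \end{equation}
by \eqref{frostman}.

Tile $Q$ by cubes $q$ of side $Lr$, and let $N(q)$ be the number of transverse tuples of shape $(L,r)$ whose planks all meet $q$. Each plank lies in a tube of radius $O(Lr)$ containing every $q$ that it meets, so Theorem~\ref{kakeya} gives
\begin{equation} \label{tubes} \sum_{q \subseteq Q} N(q)^{\frac{1}{k-1}} \leq K^{O(1)}M^{\frac{k}{k-1}}. \end{equation}
On the other hand, the $k$ slabs of a transverse tuple intersect within distance $K^{O(1)}r$ of an $(n-k)$-plane. The part of this intersection in $q$ is covered by $O(L^{n-k})$ balls of radius $K^{O(1)}r$. Applying \eqref{frostman} both to $q$ and to these balls,
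\[ \mu(X' \cap q) \leq K^{O(1)}r^\alpha \min\big\{ L^\alpha, L^{n-k}N(q) \big\} \leq K^{O(1)}r^\alpha \big( L^{(k-2)\alpha+n-k}N(q) \big)^{\frac{1}{k-1}}. \]
Sum over $q$ using \eqref{tubes}, and then use \eqref{count} and \eqref{identity}:
\begin{align*} \mu(X' \cap Q) &\leq K^{O(1)}Mr^\alpha \big( L^{(k-2)\alpha+n-k}M \big)^{\frac{1}{k-1}} \\
&\leq K^{O(1)}Mr^\alpha \big( L^{k\alpha+n-k-a} \big)^{\frac{1}{k-1}} = K^{O(1)}Mr^\alpha L^a \leq K^{O(1)}H^{-1}\mu(CQ). \end{align*}
Summing over $Q$ and over the shapes gives $\mu(X) \leq K^{O(1)}H^{-1}\|\mu\|$, with an exponent independent of $H$. A suitable choice $H=K^{O(1)}$ makes this at most $\frac12\|\mu\|$.
\end{proof}

To set up the induction, fix a Schwartz function $\psi$ with $\widehat{\psi}$ supported in the unit ball and $|\psi| \geq 1$ on $B(0,C_d)$, where $C_d$ is a large dimensional constant. For $x \in \Lambda$ let $\psi_x(y) = \psi(K^{-2}(y-x))$ and $B_x = x+[0,K^2)^n$. Define
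\[ I_m(F,\mu) = \sum_{x \in \Lambda} \mu(x)^{2/m}\|\psi_xF\|_{p_m}^2. \]
For an integer $j \geq 0$, let $D_m(j)$ be the least constant such that
\[ I_m(F,\mu) \leq D_m(j)\|F\|_2^2 \]
for all $\mu \in \mathcal{M}_m$ and all $F \in L^2$ with $\widehat{F}$ vanishing off $\Gamma_{K^{2j}}$. Bernstein's inequality gives $\|\psi_xF\|_{p_m} \lesssim \|\psi_xF\|_2$, and $\sum_x|\psi_x|^2 \lesssim 1$. Hence by \eqref{frostman},
\begin{equation} \label{trivial} D_m(j) \leq K^{O(1)}. \end{equation}

The next lemma records the effect of rescaling one cap.

\begin{lemma} \label{rescaling} Let $2 \leq m \leq n$, $j \geq 1$ and $H \geq 1$. Let $\mu$ be a measure on $\Lambda$ with $\|\mu\| \leq K^{2nJ}$, such that $\mu(P) \leq H\kappa_m(P)$ for every plank $P$ over a subcube of $\tau$. If $\widehat{G}$ vanishes off $\Gamma_{K^{2j}}(\tau)$, then
\[ I_m(G,\mu) \lesssim HK^{-2b}D_m(j-1)\|G\|_2^2. \]
\end{lemma}

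\begin{proof} Write $p=p_m$. By the decay of $\psi$ and Cauchy--Schwarz,
\[ \|\psi_xG\|_p^2 \lesssim \sum_{y \in \Lambda} (1+K^{-2}|y|)^{-n-1}\|G(\cdot+y)\|_{L^p(B_x)}^2. \]
Translates of $G$ satisfy the same hypothesis and have the same $L^2$ norm, so it suffices to bound $S=\sum_x \mu(x)^{2/m}\|G\|_{L^p(B_x)}^2$.

Let $\widetilde{G} = G \circ A_\tau^{-1}$, and let $\widetilde{\mu}(z) = \mu(A_\tau^{-1}B_z)$ for $z \in \Lambda$. Then $\|\widetilde{G}\|_2^2 = K^{-n}\|G\|_2^2$, and by \eqref{adjoint} the Fourier transform of $\widetilde{G}$ vanishes off $\Gamma_{K^{2j-2}}$. If $A_\tau x \in B_z$ then $|\psi_z| \geq 1$ on $A_\tau B_x$, because $\|A_\tau\| \lesssim 1$. H\"older's inequality, applied to the sum over such $x$ for each $z$, gives
\[ S \leq \sum_{z \in \Lambda} \widetilde{\mu}(z)^{2/m} \big\| (\psi_z \circ A_\tau) G \big\|_p^2 = K^{2n/p}I_m\big(\widetilde{G},\widetilde{\mu}\big). \]

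Let $P=A_{\theta'}^{-1}Q$ be any plank, and put $\theta = \omega_\tau+K^{-1}\theta' \subseteq \tau$. By \eqref{adjoint}, $A_\theta = A_{\theta'}A_\tau$. If $z \in P$ and $A_\tau x \in B_z$, then $A_\theta x$ lies in a bounded dilate $CQ$, since $\|A_{\theta'}\| \lesssim 1$ and $Q$ has side at least $K^2$. Thus
\[ \widetilde{\mu}(P) \leq \mu\big(A_\theta^{-1}(CQ)\big) \lesssim HK^{a_m}\kappa_m(P). \]
Also $\|\widetilde{\mu}\|=\|\mu\|$, so $\widetilde{\mu}/(C'HK^{a_m}) \in \mathcal{M}_m$ for some constant $C'$. It follows that
\[ S \lesssim K^{\frac{2n}{p}-n}(HK^{a_m})^{\frac{2}{m}}D_m(j-1)\|G\|_2^2 = H^{\frac{2}{m}}K^{-2b_m}D_m(j-1)\|G\|_2^2. \qedhere \]
\end{proof}

Combining the three lemmas gives the fractal inequality.

\begin{lemma} \label{fractal} $D_2(J) \lesssim K^{2J(\epsilon-b)+O(1)}$.
\end{lemma}

\begin{proof} Let $2 \leq m \leq n$, $j \geq 1$ and $\mu \in \mathcal{M}_m$, and let $\widehat{F}$ vanish off $\Gamma_{K^{2j}}$. Write $F=\sum_\tau F_\tau$, where $\widehat{F_\tau}$ is the restriction of $\widehat{F}$ to $\Gamma_{K^{2j}}(\tau)$. Take the sets $Y_\tau$ from Lemma~\ref{splitting} if $m<n$. If $m=n$, take $Y_\tau=\emptyset$ and omit the terms with index $m+1$ below.

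Fix $x \in \Lambda$. By (ii), the caps with $x \notin Y_\tau$ can be partitioned into $O(\log^2K)$ families which are $m$-narrow, and Lemma~\ref{narrow} applies to the functions $\psi_xF_\tau$ in each. For the other caps use Cauchy--Schwarz, followed by Bernstein's inequality with $p_{m+1}<p_m$. This gives
\[ \|\psi_xF\|_{p_m}^2 \lesssim K^{2\epsilon}\sum_\tau \|\psi_xF_\tau\|_{p_m}^2 + K^{d-1}\sum_{\tau :\, x \in Y_\tau} \|\psi_xF_\tau\|_{p_{m+1}}^2. \]
Multiply by $\mu(x)^{2/m}$, which is at most $K^{O(1)}\mu(x)^{2/(m+1)}$ by \eqref{frostman}, and sum over $x$:
\[ I_m(F,\mu) \lesssim K^{2\epsilon}\sum_\tau I_m(F_\tau,\mu) + K^{O(1)}\sum_\tau I_{m+1}\big(F_\tau,\mu|_{Y_\tau}\big). \]
Lemma~\ref{rescaling} applies to the first sum with $H=1$, and by (i) to the second with $H=K^{O(1)}$. Since $\sum_\tau\|F_\tau\|_2^2 = \|F\|_2^2$,
\[ D_m(j) \lesssim K^{2(\epsilon-b)}D_m(j-1) + K^{O(1)}D_{m+1}(j-1). \]
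Iterate this $J$ times, starting from $D_2(J)$, and finish with \eqref{trivial}. There are at most $2^J$ terms. In each of them the index $m$ increases at most $n-2$ times, and every other step contributes $K^{2(\epsilon-b)}$. The lemma follows.
\end{proof}

\begin{theorem} \label{main} Let $d \geq 3$ and $0<\alpha \leq d$, and define $b$ by \eqref{exponents}. Then
\[ \beta(\alpha,\Gamma^d) \geq \alpha-1+b. \]
In particular, \eqref{newbound} and \eqref{harrisbound} hold.
\end{theorem}

\begin{proof} Normalise $c_\alpha(\mu)=1$. Bounded $R$ can be ignored, since $|\widehat{\mu}|^2 \leq \|\mu\|^2 \lesssim \|\mu\|$. Let $Eg(x) = \int e^{2\pi i \langle x,\xi\rangle}g(\xi) \, d\sigma_\Gamma(\xi)$. By duality and Cauchy--Schwarz it suffices to show that
\begin{equation} \label{dual} \int |Eg(Rx)|^2 \, d\mu(x) \lesssim R^{1-\alpha-b+\epsilon+O(1)/J}\|g\|_2^2, \end{equation}
where the $O(1)$ depends only on $d$, and then to take $\epsilon$ small and $J$ large.

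Split $g$ into $O(1)$ pieces of small support, and apply to each a rotation, a dilation and the inverse of \eqref{round}. This reduces \eqref{dual} to the case where
\[ Eg(x) = \int e^{2\pi i \eta \langle x,\gamma(\omega)\rangle} g(\eta,\omega) \, d\eta \, d\omega, \]
with $g$ supported in a fixed compact subset of $(1,2) \times (0,1)^{d-1}$, and with $\mu$ supported in a ball $B(0,C)$. Choose the power of two $K$ so that $K^{2J} \leq R<(2K)^{2J}$, and let $F(x) = \psi(x/(C'R))Eg(x)$. For a large constant $C'$, the support of $\widehat{F}$ lies in $\Gamma_R \subseteq \Gamma_{K^{2J}}$, and $|F| \geq |Eg|$ on $B(0,CR)$. Plancherel's theorem on each hyperplane $\{x_n=t\}$ gives $\|F\|_2^2 \lesssim R\|g\|_2^2$.

Define $\nu(x) = R^\alpha\mu(R^{-1}B_x)$ for $x \in \Lambda$. Then $\|\nu\| \lesssim R^\alpha \lesssim K^{2nJ}$, and $\nu(B(y,r)) \lesssim r^\alpha$ for $r \geq K^2$. A plank $P$ of shape $(L,r)$ is covered by $O(L)$ balls of radius $Lr$, so $\nu(P) \lesssim L^{\alpha+1}r^\alpha = \kappa_2(P)$, because $n \geq 4$. Hence a constant multiple of $\nu$ lies in $\mathcal{M}_2$. As $p_2=\infty$ and $|\psi_x| \geq 1$ on $B_x$,
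\[ \int |Eg(Rx)|^2 \, d\mu(x) \leq R^{-\alpha}I_2(F,\nu) \lesssim R^{1-\alpha}D_2(J)\|g\|_2^2, \]
and Lemma~\ref{fractal} gives \eqref{dual}.

It remains to estimate $b$. If $m \leq n/2$ then $b_m = \frac{d-\alpha}{m} \geq \frac{2(d-\alpha)}{n}$. If $n/2 \leq m \leq n$ then $b_m = (n+1-\alpha)y-ny^2$ with $y=1/m$. This is concave in $y$, and takes the values $\frac{n-\alpha}{n}$ and $\frac{2(d-\alpha)}{n}$ at $y=1/n$ and $y=2/n$. This proves \eqref{newbound}. Finally \eqref{harrisbound} follows, since $\frac{2}{d+1} \geq \frac{1}{d-1}$ for $d \geq 3$, and
\[ \frac{d+1-\alpha}{d+1} - \frac{d-\alpha}{d-1} = \frac{2\alpha-d-1}{d^2-1} > 0 \quad \text{for} \quad \alpha>\frac{d+1}{2}. \qedhere \]
\end{proof}

When $d=4$, the numbers $b_2,b_3,b_4,b_5$ are $\frac{4-\alpha}{2}$, $\frac{13-3\alpha}{9}$, $\frac{19-4\alpha}{16}$ and $\frac{5-\alpha}{5}$, and the first is the least for $\alpha \geq \frac{10}{3}$. Theorem~\ref{main} then gives $\beta(\alpha,\Gamma^4) \geq \frac{\alpha+2}{2}$ for $\frac{10}{3} \leq \alpha<4$, which matches the upper bound of Cho, Ham and Lee \cite{cho}.

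\end{document}
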